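\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\SG}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\tx}{\mathsf x}
\newcommand{\ty}{\mathsf y}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title{Positive recurrences for the Borwein and Bressoud polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
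\maketitle
\begin{abstract}
Write $\prod_{j=1}^n(1-q^{3j-2})(1-q^{3j-1})=A_n(q^3)-qB_n(q^3)-q^2C_n(q^3)$.
We prove that none of $A_n,B_n,C_n$ is generated by a finite system
of linear recurrences in $n$ whose coefficients are Laurent polynomials
in $q$ and $q^n$ with nonnegative coefficients. Hence the Borwein
conjecture has no proof by a positive transfer matrix, although this
is how the integral case of Bressoud's generalization is proved.
The same obstruction holds for every power of the product and every
modulus at least three. A second obstruction excludes such systems
for Bressoud's polynomials $G(N,M;\alpha,\beta,K)$ whenever
$\alpha+\beta$ is not an integer. In the opposite direction, we construct
a positive recurrence with two unbounded indices. It identifies $G$
with the generating function of an explicit set of partitions for a
positive proportion of all admissible parameters, including many to
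which the second obstruction applies. No machine computation is used.
\end{abstract}

\section{Introduction and main results}
Define the polynomials $A_n,B_n,C_n$ by
\begin{equation}\label{eq:borwein}
 P_n(q)=\prod_{j=1}^n(1-q^{3j-2})(1-q^{3j-1})
       =A_n(q^3)-qB_n(q^3)-q^2C_n(q^3).
\end{equation}
Borwein conjectured that their coefficients are nonnegative;
see Andrews~\cite{Andrews}. Bressoud~\cite{Bressoud} placed them in
the family
\begin{equation}\label{eq:G}
 G(N,M;\alpha,\beta,K)=\sum_{j\in\mathbb Z}(-1)^j
 q^{K\alpha\binom{j+1}2+K\beta\binom j2}\qbin{N+M}{N-Kj},
\end{equation}
where $K$ is a positive integer and $K\alpha,K\beta$ are nonnegative
integers. For instance, $A_n=G(n,n;4/3,5/3,3)$. He conjectured that
$G$ has nonnegative coefficients whenever
\begin{equation}\label{eq:admissible}
 1\le\alpha+\beta\le2K-1,\qquad \beta-K\le N-M\le K-\alpha,
\end{equation}
the first pair of inequalities being strict for $K=2$.
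For integral $\alpha,\beta$, the polynomial $G$ counts partitions with
prescribed hook differences~\cite{ABBBFV}, and its positivity follows
from a finite system of recurrences without minus signs.
The original hope was to find something similar for fractional parameters.

The proofs that were eventually found rest on estimates.
Wang~\cite{Wang} settled Borwein's conjecture by the saddle point method,
and Wang and Krattenthaler~\cite{WK} treated $P_n^2$.
Recent preprints deal with $P_n^3$ and the modulus five~\cite{Ma},
the modulus seven~\cite{Dorokhin}, and the higher powers considered by
Berkovich and Dhar~\cite{Jiang3,Jiang5}. The conjecture of Ismail, Kim
and Stanton~\cite{IKS} is treated in~\cite{IKSproof}, which includes
a coefficientwise argument for the modulus three.
Wang and Krattenthaler~\cite[Section 11]{WK} ask whether these statements
are combinatorial or analytic in nature. We show that one standard
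kind of combinatorial proof is impossible for all of them.

Call a sequence $(F_n)$ of Laurent polynomials \emph{finite-state} if,
for some positive integers $d,D,n_0$,
\begin{equation}\label{eq:model}
 v_{n+1}(q)=T(q,q^n)v_n(q),\qquad F_n(q^D)=u(q,q^n)v_n(q)
 \qquad(n\ge n_0).
\end{equation}
Here $T(q,x)$ is a $d\times d$ matrix, $u(q,x)$ is a row and
$v_{n_0}(q)$ is a column, and all their entries are Laurent polynomials
with nonnegative rational coefficients. We call \eqref{eq:model}
a \emph{model} for $(F_n)$. The number of auxiliary sequences and the
starting index are arbitrary, and $D$ allows fractional exponents.
The class contains the hook difference polynomials, generating
functions of lattice paths in a strip, and those of partitions defined
by a finite automaton; see Section~\ref{sec:models}.

For nonnegative integers $e_1,\ldots,e_{k-1}$, put
\begin{equation}\label{eq:Q}
 Q_n(q)=\prod_{j=0}^{n-1}\prod_{a=1}^{k-1}(1-q^{kj+a})^{e_a},
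\end{equation}
and let $Q_{n,r}(q)$ be the sum of its terms of degree $r$ modulo $k$.

\begin{theorem}\label{thm:borwein}
Suppose that $e_a=e_{k-a}$, and that $k$ and the indices $a$ with $e_a>0$
have greatest common divisor $1$. Suppose also that the maximum of
$Q_1(\zeta)$ over $\zeta^k=1$ is attained at a nonreal $\zeta$.
Then, for every $r$ and every nonzero real Laurent polynomial $w(q,x)$,
the sequence $w(q,q^n)Q_{n,r}(q)$ is not finite-state.
\end{theorem}

\begin{corollary}\label{cor:borwein}
None of $A_n,B_n,C_n$ is finite-state. More generally, let $k\ge3$ and
$p\ge1$. No residue class modulo $k$ of
$\prod_{j\le kn,\ k\nmid j}(1-q^j)^p$, taken with either sign, is
finite-state. The same is true of
$\prod_{j<n}(1-q^{kj+a})^p(1-q^{kj+k-a})^p$ if $k$ is odd,
$0<a<k$ and $\gcd(a,k)=1$.
\end{corollary}
\begin{proof}
For the first product, $Q_1(\zeta)$ is $k^p$ at the primitive $k$th roots
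of unity and zero at the others. For the second, the only real
$k$th root is $1$, where $Q_1$ vanishes.
Theorem~\ref{thm:borwein} applies with $w=\pm q^{-r}$.
\end{proof}

This covers the First, Second, Third and Cubic Borwein conjectures,
the Ismail--Kim--Stanton products of odd modulus, and the residue
class $0$ of $P_n^p$, $4\le p\le8$, whose nonnegativity is proved
in~\cite{Jiang3}. For a different reason, the hook difference argument
also fails on most of Bressoud's family.

\begin{theorem}\label{thm:bressoud}
Let $K\ge2$ and $|h|<K$. If $\alpha+\beta$ is not an integer, then
the sequence $G(n+h,n;\alpha,\beta,K)$ is not finite-state.
\end{theorem}

The restriction to a single unbounded index is essential in this
theorem. Our last result gives a partition interpretation
for fractional parameters by means of a recurrence with two such indices.
For positive integers $I,J$, write
$\SG(I,J)=\{Ir+Jr':r,r'\in\mathbb Z_{\ge0}\}$.

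\begin{theorem}\label{thm:partitions}
Let $N,M\ge0$, and suppose that $K=I+J$ for positive integers $I,J$
with the following properties.
\begin{enumerate}
\item[(i)] $K|\alpha+\beta-2J|-K\notin\SG(I,J)$.
\item[(ii)] $K\alpha$ is a sum of $K-N+M$ numbers from $\{0,J,K\}$,
and $K\beta$ is a sum of $K+N-M$ such numbers.
\end{enumerate}
Then $G(N,M;\alpha,\beta,K)=\sum_{\pi\in\mathcal P}q^{|\pi|}$, where
$\mathcal P$ is an explicit set of partitions with at most $M$ parts,
each at most $N$. In particular, $G$ has nonnegative coefficients.
\end{theorem}

\begin{corollary}\label{cor:partitions}
Let $1\le J<K$ and $\gcd(J,K)=1$. The conclusion of
Theorem~\ref{thm:partitions} holds for $N=M$ whenever
\begin{equation}\label{eq:hexagon}
 |\alpha-J|<1,\qquad|\beta-J|<1,\qquad|\alpha+\beta-2J|<1.
\end{equation}
Moreover, as $K\to\infty$, the theorem applies to a proportion bounded
away from zero of the triples $(N-M,\alpha,\beta)$ satisfying
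\eqref{eq:admissible}.
\end{corollary}

The point $(\alpha,\beta)=(J,J+1/K)$ of the hexagon
\eqref{eq:hexagon} is a theorem of Warnaar~\cite{Warnaar1}.
Other special families were obtained in~\cite{IKS,Warnaar2,BW,BD}.
Every point of the hexagon with $\alpha+\beta\ne2J$ gives a sequence
that has a partition interpretation and is not finite-state.

These results do not prove Bressoud's conjecture in full.
Condition (i) fails when $\alpha+\beta$ is an odd integer, and so excludes
Borwein's own parameters. Nor does Theorem~\ref{thm:borwein} rule out
a positive multiple sum for $A_n$, or a positive recurrence with several
unbounded indices. It shows that a combinatorial model for $A_n$
must have an unbounded parameter besides $n$, or must otherwise leave
the class \eqref{eq:model}.

The two obstructions come from the two halves of the Perron--Frobenius
theorem. For the Borwein product, the two conjugate dominant roots of
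unity that govern the saddle point proofs force the Perron root of a
model to be multiple. For Bressoud's polynomials, the saddle point moves
on an algebraic curve, and a conjugate point on that curve produces an
eigenvalue larger than the Perron root. The prototype of such arguments,
without the variable $q$, is Berstel's theorem on $\mathbb N$-rational
sequences~\cite{Berstel}. The passage from a $q$-recurrence to a curve
at $q=1$ is familiar from~\cite{Garoufalidis}.
For Theorem~\ref{thm:partitions} we cut the $j$th term of \eqref{eq:G}
along a Durfee rectangle whose shape depends on $j$, as
in~\cite{Warnaar1}. This leads to sums of the kind introduced by
Burge~\cite{Burge} for pairs of partitions. The additional ingredient is
an exchange rule that allows both Pascal recurrences to be used on both
partitions.

\section{Finite-state sequences}\label{sec:models}
\subsection{Examples}
A recurrence of higher order with nonnegative coefficients takes the form
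\eqref{eq:model} after the vector $v_n$ is enlarged.
Finite-state sequences are closed under sums, products and partial sums,
so they may also occur as inhomogeneous terms.

Suppose that a finite automaton reads the multiplicities
$f_1,\ldots,f_n$ of the parts of a partition, these being bounded by a
constant. Give a transition that reads $f$ the weight $x^f$.
The resulting matrix shows that the generating functions of the accepted
partitions are finite-state. This includes partitions with difference
conditions of Rogers--Ramanujan--Gordon type. The same construction applies
to lattice paths in a strip of fixed width, when the weight of a step is
a power of $q$ whose exponent is linear in its position.

For Bressoud's polynomials, the two Pascal recurrences give, for $N+M>0$,
\begin{align*}
 G(N,M;\alpha,\beta,K)
 &=G(N,M-1;\alpha,\beta,K)+q^MG(N-1,M;\alpha+1,\beta-1,K)\\
 &=G(N-1,M;\alpha,\beta,K)+q^NG(N,M-1;\alpha-1,\beta+1,K).
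\end{align*}
Let $\alpha,\beta$ be nonnegative integers satisfying \eqref{eq:admissible}.
One of these recurrences preserves these conditions unless
$N-M=\pm K$, and then $G=0$ by the symmetry $j\mapsto\pm1-j$.
Only finitely many triples $(N-M,\alpha,\beta)$ occur, so $G$ is
finite-state~\cite{ABBBFV,Bressoud}. By contrast, the polynomial
\[
 G(n,n;1,3/2,2)=\sum_{r=0}^nq^{r^2}\qbin nr
\]
of~\cite{Bressoud81} is visibly positive, and Theorem~\ref{thm:bressoud}
shows that it is not finite-state.

\subsection{Two consequences of positivity}
The indices $1,\ldots,d$ in \eqref{eq:model} are the vertices of a directed
graph whose edges are the nonzero entries of $T$.
Because coefficients are nonnegative, $T(q,x)$ has the same nonzero entries
for all $q,x>0$. Delete every vertex that is not on a path from the
support of $v_{n_0}$ to the support of $u$. This does not change $F_n$,
and we assume from now on that it has been done.

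\begin{lemma}\label{lem:model}
Let $(F_n)$ have the model \eqref{eq:model}.
\begin{enumerate}
\item If $F_n(1)=O(\Lambda^n)$ with $\Lambda>0$, then every eigenvalue of
$T(1,x)$ with $|x|=1$ has modulus at most $\Lambda$.
\item Fix $x>0$ and put $q_n=x^{1/n}$. If
$F_{n+i}(q_n^D)/F_n(q_n^D)\to\lambda^i$ for every fixed $i\ge0$, then
$\lambda$ is an eigenvalue of $T(1,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any path can be extended, by at most $d$ steps at each end, to a path from
the support of $v_{n_0}$ to the support of $u$. Hence every entry of
$T(1,1)^m$ is at most a constant times
$\sum_{i=0}^{2d}F_{n_0+m+i}(1)$. For $|x|=1$, the entries of $T(1,x)^m$
are bounded in modulus by those of $T(1,1)^m$. This proves the first
assertion.

For the second, evaluate all sequences at $q=q_n$, and abbreviate
$F_{n+i}(q_n^D)$ to $F_{n+i}$. For fixed $i$,
\[
 F_{n+i}=\bigl(u(1,x)T(1,x)^i+O(1/n)\bigr)v_n .
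\]
Write $\det(z-T(1,x))=\sum_i\chi_iz^i$. The Cayley--Hamilton theorem gives
$\sum_i\chi_iF_{n+i}=O(\|v_n\|/n)$. Each vertex is joined to the support
of $u$ by a path of length less than $d$, whose weight is bounded below
as $n\to\infty$. Therefore
$\|v_n\|=O\bigl(\sum_{i<d}F_{n+i}\bigr)=O(F_n)$.
Dividing by $F_n$ and passing to the limit gives $\sum_i\chi_i\lambda^i=0$.
\end{proof}

\section{The dominant factors of a Borwein product}\label{sec:products}
\subsection{A reality criterion}
Let $\KK=\mathbb C(q,x)$, and let $\sigma$ be the automorphism
$g(q,x)\mapsto g(q,qx)$. Call $r,r'\in\KK^*$ \emph{equivalent} if
$r/r'=\sigma(g)/g$ for some $g\in\KK^*$. A bar denotes complex conjugation
of coefficients.

\begin{proposition}\label{prop:reality}
Let $r_1,\ldots,r_m$ be pairwise inequivalent Laurent polynomials in $q,x$,
and suppose that the products $R_i(n)=\prod_{j=0}^{n-1}r_i(q,q^j)$ are
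nonzero. Let
\[
 F_n=\sum_{i=1}^mc_i(q,q^n)R_i(n),
\]
where the $c_i$ are Laurent polynomials and $c_1\ne0$. Suppose that
$\Lambda=r_1(1,1)$ is positive and that $|r_i(1,1)|\le\Lambda$ for all $i$.
If $(F_n)$ has a model with $D=1$, then $r_1$ is equivalent to $\bar r_1$.
\end{proposition}
\begin{proof}
By a module we mean a $\KK$-vector space with an additive map $\sigma$
satisfying $\sigma(gf)=\sigma(g)\sigma(f)$ for $g\in\KK$.
The Jordan--H\"older theorem applies to those of finite dimension.
Let $L(r)$ be the one-dimensional module with a generator $f$ such that
$\sigma f=rf$. It is simple, and $L(r)\cong L(r')$ exactly when
$r$ and $r'$ are equivalent.

Consider sequences in $\mathbb C(q)$, two being identified if they agree
for large $n$. They form a module, in which $x$ acts as $q^n$ and
$\sigma$ is the shift. The lines $\KK R_i\cong L(r_i)$ are pairwise
nonisomorphic simple submodules. Their sum is therefore direct, and each
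of its submodules is a sum of some of these lines. As $c_1\ne0$,
the submodule generated by $F$ contains $R_1$.

Let $E$ be the space of rows $y\in\KK^d$, with
$\sigma y=y(q,qx)T(q,x)$. The map $y\mapsto(y(q,q^n)v_n)_n$ is a
homomorphism of modules that sends $u$ to $F$. Thus $L(r_1)$ is a
composition factor of $E$. Order the strongly connected components of
the graph so that $T$ is block triangular. Then $E$ has a filtration whose
quotients are the modules defined by the diagonal blocks.
One of these quotients, say $E'$ with block $T'$ of size $d'$,
has $L(r_1)$ as a composition factor. The block $T'$ is nonzero, so
$T'(1,1)$ is an irreducible nonnegative matrix.

The coefficients of $T'$ are real. Complex conjugation therefore shows
that $L(\bar r_1)$ is also a composition factor of $E'$.
Assume that $r_1$ and $\bar r_1$ are inequivalent. Then these two
modules occupy different places in a composition series of $E'$.

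We reduce this series at $q=1$. Let $\OO$ be the localization of
$\mathbb C[q,x]$ at the prime $(q-1)$. It is a discrete valuation ring with
residue field $\mathbb C(x)$. The automorphism $\sigma$ preserves $\OO$,
fixes $q-1$, and acts trivially on the residue field. Consequently
\begin{equation}\label{eq:gauge}
 \sigma(g)/g\equiv1\pmod{(q-1)\OO}\qquad(g\in\KK^*).
\end{equation}
The lattice $\OO^{d'}\subset E'$ is stable under $\sigma$, which acts on its
reduction as the linear map $T'(1,x)$. Intersect the composition series
with this lattice. The successive quotients are free $\OO$-modules, and
they are $\sigma$-stable lattices in the composition factors.
The characteristic polynomial of $T'(1,x)$ is the product of the
characteristic polynomials of their reductions.
A lattice in $L(r_1)$ is generated by some $gf$, on which $\sigma$ acts
by $r_1\sigma(g)/g$. By \eqref{eq:gauge} it contributes the factor
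$z-r_1(1,x)$. The same applies to $\bar r_1$, and so
\[
 \bigl(z-r_1(1,x)\bigr)\bigl(z-\bar r_1(1,x)\bigr)
 \quad\text{divides}\quad\det\bigl(z-T'(1,x)\bigr).
\]
The divisor is monic in $z$, so the quotient has coefficients in
$\mathbb C[x^{\pm1}]$. Setting $x=1$, we find that $\Lambda$ is a multiple
root of the characteristic polynomial of $T'(1,1)$.

On the other hand, $F_n(1)=O(\Lambda^n)$. By Lemma~\ref{lem:model},
$\Lambda$ is the spectral radius of $T'(1,1)$. The spectral radius of an
irreducible nonnegative matrix is a simple root of its characteristic
polynomial \cite[Chapter 1]{Seneta}. This is a contradiction.
\end{proof}

\subsection{Application to the product}
\begin{proof}[Proof of Theorem~\ref{thm:borwein}]
Put $F_n=w(q,q^n)Q_{n,r}(q)$, and suppose that it has a model with
parameter $D$. Then $F_n(q^D)$ has a model with parameter $1$, and
\[
 F_n(q^D)=\frac{w(q^D,q^{Dn})}{k}\sum_{\zeta^k=1}\zeta^{-r}Q_n(\zeta q^D).
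\]
We have $Q_n(\zeta q^D)=\prod_{j<n}r_\zeta(q,q^j)$, where
\[
 r_\zeta(q,x)=\prod_{a=1}^{k-1}(1-\zeta^aq^{Da}x^{Dk})^{e_a}.
\]
The symmetry of the exponents gives $r_\zeta(1,1)=Q_1(\zeta)\ge0$,
with strict inequality for primitive $\zeta$. Also
$\bar r_\zeta=r_{\bar\zeta}$.

We check that the $r_\zeta$ are pairwise inequivalent. Work over an algebraic
closure of $\mathbb C(q)$. For $x_0\ne0$, the orders of $\sigma(g)/g$ at
the points $q^jx_0$, $j\in\mathbb Z$, add up to zero. Equivalent functions
therefore have the same total order on each such orbit.
Fix $a$ with $e_a>0$, and let $x_0$ be a zero of
$1-\zeta^aq^{Da}x^{Dk}$. The factor of $r_\eta$ with index $a'$ vanishes at
$q^jx_0$ exactly when
\[
 \eta^{a'}\zeta^{-a}q^{D(a'-a+kj)}=1.
\]
This requires $a'=a$, $j=0$ and $\eta^a=\zeta^a$.
If $r_\eta$ and $r_\zeta$ are equivalent, it follows that
$(\eta/\zeta)^a=1$ whenever $e_a>0$. The hypothesis on the greatest common
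divisor then gives $\eta=\zeta$.

Now take a nonreal $\zeta$ at which $Q_1(\zeta)$ is maximal.
Proposition~\ref{prop:reality} says that $r_\zeta$ and $r_{\bar\zeta}$
are equivalent, which we have just excluded.
\end{proof}

Rationality of the coefficients of the model was not used in this section.
Thus Theorem~\ref{thm:borwein} also excludes models with nonnegative
real coefficients.

\section{The saddle curve of Bressoud's polynomials}\label{sec:curve}
Fix parameters as in Theorem~\ref{thm:bressoud}, and write
\[
 F_n=G(n+h,n;\alpha,\beta,K),\quad
 s=K(\alpha+\beta),\quad s'=2K^2-s,\quad
 \delta=s-K^2,\quad\gamma=K(\alpha-\beta)/2.
\]
Since $K\nmid s$, we have $\delta\ne0$. The $q$-binomial theorem gives
\begin{equation}\label{eq:Pi}
 \Pi_n(\theta):=\prod_{r=1}^{n+h}(1+\e^{\ii\theta}q^{r-1/2})
                \prod_{r=1}^{n}(1+\e^{-\ii\theta}q^{r-1/2})
 =\sum_mq^{m^2/2}\qbin{2n+h}{n+h-m}\e^{\ii m\theta}.
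\end{equation}
At $q=1$, average over the $K$ values of $\theta$ with
$\e^{\ii K\theta}=-1$. This yields
\begin{equation}\label{eq:growth}
 F_n(1)=O(\Lambda^n),\qquad\Lambda=4\cos^2\frac\pi{2K}.
\end{equation}

\subsection{The local rate of growth}
\begin{lemma}\label{lem:saddle}
Let $t\delta>0$ with $|t|$ sufficiently small, and put $X=\e^{-t}$.
There are $\varphi_1,\varphi_2\in(0,\pi)$ such that
\begin{equation}\label{eq:curve}
 s\varphi_1+s'\varphi_2=K\pi,\qquad
 X=\frac{\sin\varphi_2}{\sin\varphi_1},
\end{equation}
and such that, for every fixed $i\ge0$,
\begin{equation}\label{eq:lambda}
 \frac{F_{n+i}(\e^{-t/n})}{F_n(\e^{-t/n})}\longrightarrow\lambda^i,
 \qquad\lambda=\frac{\sin^2(\varphi_1+\varphi_2)}{\sin^2\varphi_1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $q=\e^{-t/n}$. By \eqref{eq:G} and \eqref{eq:Pi},
\[
 F_{n+i}(q)=\frac1{2\pi}\int_{-\pi}^\pi\Pi_{n+i}(\theta)
 \sum_j(-1)^jq^{\delta j^2/2+\gamma j}\e^{-\ii Kj\theta}\,d\theta .
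\]
The series converges because $t\delta>0$. Poisson summation transforms
this into
\begin{equation}\label{eq:poisson}
 F_{n+i}(q)=b_n\sum_{m\text{ odd}}\int_{-\pi}^\pi\Pi_{n+i}(\theta)
 \exp\left(-\frac{n(K\theta-m\pi)^2}{2t\delta}
           +\frac{\ii\gamma(K\theta-m\pi)}\delta\right)d\theta,
\end{equation}
where $b_n>0$ does not depend on $i$. We estimate the sum in three parts.

The ranges $|K\theta-m\pi|\ge1$ together contribute
$O\bigl((1+\e^{|t|})^{2n}\e^{-n/(2t\delta)}\bigr)$.
On the remaining ranges with $|m|\ge3$ we have
$2\pi/K\le|\theta|\le\pi$, so these contribute
$O\bigl((4\cos^2(\pi/K)+O(|t|))^n\bigr)$; they are empty if $K=2$.
For small $|t|$, both bounds are $O(\Lambda_0^n)$ with a constant
$\Lambda_0<\Lambda$ independent of $t$.

The two ranges with $m=\pm1$ give complex conjugate contributions.
On $|K\theta-\pi|\le1$, the factors of $\Pi_{n+i}$ are bounded away from
zero. By the midpoint rule, the integrand with $m=1$ is uniformly
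\[
 \e^{n\Phi(\theta)}\,a(\theta)\,|1+X\e^{\ii\theta}|^{2i}\bigl(1+O(1/n)\bigr),
\]
where
\[
 \Phi(\theta)=\int_0^1\log|1+\e^{\ii\theta-ty}|^2\,dy
               -\frac{(K\theta-\pi)^2}{2t\delta},\qquad
 a(\theta)=(1+X\e^{\ii\theta})^h\e^{\ii\gamma(K\theta-\pi)/\delta}.
\]
For small $|t|$, the function $\Phi$ has negative second derivative on this
interval. It has a unique maximum, at an interior point
$\theta_t=\pi/K+O(|t|)$, and
$\Phi(\theta_t)\ge\Phi(\pi/K)=\log\Lambda+O(|t|)$.
The first two parts are therefore negligible. As $t\to0$,
\[
 \Rea a(\theta_t)\longrightarrow
 \Bigl(2\cos\frac\pi{2K}\Bigr)^h\cos\frac{h\pi}{2K}>0,
\]
so the two conjugate contributions do not cancel.
Laplace's method now gives the limit in \eqref{eq:lambda} with
$\lambda=|1+X\e^{\ii\theta_t}|^2$.

Put $\varphi_2=\arg(1+X\e^{\ii\theta_t})$ and
$\varphi_1=\theta_t-\varphi_2$. The law of sines, in the triangle with
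vertices $0$, $1$ and $1+X\e^{\ii\theta_t}$, gives the stated expressions
for $X$ and $\lambda$. Finally,
\[
 t\Phi'(\theta)=2\arg(1+X\e^{\ii\theta})-\theta-K(K\theta-\pi)/\delta .
\]
Thus $\Phi'(\theta_t)=0$ reads
$\delta(\varphi_2-\varphi_1)=K^2(\varphi_1+\varphi_2)-K\pi$,
which is the first equation in \eqref{eq:curve}.
\end{proof}

\subsection{A conjugate point on the curve}
\begin{proof}[Proof of Theorem~\ref{thm:bressoud}]
Suppose that $(F_n)$ has a model, and put
\[
 \chi(X,z)=\prod_{x^D=X}\det\bigl(z-T(1,x)\bigr)\in\mathbb Q[X^{\pm1},z].
\]
By Lemma~\ref{lem:model} and \eqref{eq:growth},
\begin{equation}\label{eq:rootbound}
 |X|=1,\quad\chi(X,z)=0\qquad\Longrightarrow\qquad|z|\le\Lambda .
\end{equation}
By Lemmas~\ref{lem:model} and~\ref{lem:saddle}, $\chi(X,\lambda)=0$ at
infinitely many points of the form
\eqref{eq:curve}--\eqref{eq:lambda}.

The solutions of $s\varphi_1+s'\varphi_2=K\pi$ are the case $m=1$ of
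\begin{equation}\label{eq:line}
 \varphi_1=\frac{m\pi}{2K}+s'\tau,\qquad
 \varphi_2=\frac{m\pi}{2K}-s\tau .
\end{equation}
With $\eta=\e^{\ii m\pi/(2K)}$ and $y=\e^{\ii\tau}$, we have
\[
 X=\frac{\eta y^{-s}-\eta^{-1}y^s}{\eta y^{s'}-\eta^{-1}y^{-s'}},\qquad
 \lambda=\left(\frac{\eta^2y^{s'-s}-\eta^{-2}y^{s-s'}}
                    {\eta y^{s'}-\eta^{-1}y^{-s'}}\right)^2 .
\]
For $m=1$, the rational function $\chi(X,\lambda)$ of $y$ has infinitely
many zeros, so it vanishes identically. Since $\chi$ has rational
coefficients, the identity persists when $\eta$ is replaced by any
primitive $4K$th root of unity. Hence $\chi(X,\lambda)=0$ on
\eqref{eq:line} for every $m$ coprime to $4K$, provided that
$\sin\varphi_1\sin\varphi_2\ne0$.

Write $\alpha+\beta=\mu/\nu$ in lowest terms, so that $\nu\ge2$.
The number $g=\gcd(\mu,2K\nu)$ is coprime to $\nu$ and divides $2K$.
We may therefore choose $m$ coprime to $4K$ with $m\nu\equiv1\pmod g$,
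and then an integer $r$ with $m\nu-r\mu\equiv1\pmod{2K\nu}$.
For $\tau=r\pi/(2K^2)$, equation \eqref{eq:line} gives
\[
 \varphi_1=\varphi_2+r\pi,\qquad
 \varphi_2=\frac{(m\nu-r\mu)\pi}{2K\nu}\equiv\frac\pi{2K\nu}\pmod\pi .
\]
At this point $X=(-1)^r$ and $\lambda=4\cos^2(\pi/(2K\nu))>\Lambda$.
This contradicts \eqref{eq:rootbound}.
\end{proof}

\section{Partitions in two boxes}\label{sec:boxes}
Fix positive integers $I,J$, and put $K=I+J$ and $\SG=\SG(I,J)$.
A partition lies \emph{in the box $(n,m)$} if it has at most $m$ parts,
each at most $n$. The generating function of these partitions is
$\Gamma(n,m)=\qbin{n+m}{n}$, and we set $\Gamma(n,m)=0$ if $n$ or $m$ is
negative. For all integers $(n,m)\ne(0,0)$,
\begin{align}
 \Gamma(n,m)&=\Gamma(n-1,m)+q^n\Gamma(n,m-1),\label{eq:row}\\
 \Gamma(n,m)&=q^m\Gamma(n-1,m)+\Gamma(n,m-1).\label{eq:column}
\end{align}
These identities correspond to two rules for shrinking a box.
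The \emph{row rule} deletes the first row and lowers $m$ by one if
$m\ge1$ and that row has length $n$; otherwise it lowers $n$ by one.
The \emph{column rule} deletes the first column and lowers $n$ by one if
$n\ge1$ and that column has length $m$; otherwise it lowers $m$ by one.

\subsection{Tokens and the exchange rule}
We use $2I$ tokens of type $\tx$ and $2J$ tokens of type $\ty$.
Each is of one of the following four kinds.
\begin{center}
\begin{tabular}{ccccc}
\toprule
kind&$\tx_0$&$\ty_1$&$\tx_1$&$\ty_0$\\\midrule
value&$0$&$I$&$J$&$0$\\
class&row&row&column&column\\\bottomrule
\end{tabular}
\end{center}
An $\tx$ token and a $\ty$ token of the same class are \emph{partners}.
An \emph{arrangement} distributes the tokens between a left pile and a
right pile. Let $f$ and $g$ be the numbers of $\tx$ and $\ty$ tokens
on the left, and let $c$ and $c'$ be the total values on the left and
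right. We consider only arrangements with
\begin{equation}\label{eq:good}
 |c+c'-2IJ|-K\notin\SG .
\end{equation}
An \emph{exchange} replaces, within one pile, $I$ tokens $\tx_0$ and
$J$ tokens $\ty_1$ by $I$ tokens $\tx_1$ and $J$ tokens $\ty_0$, or
conversely. Both groups have value $IJ$, so $f,g,c,c'$ are unchanged.

\begin{lemma}\label{lem:exchange}
If both piles are nonempty then, after at most one exchange, there are
two partners in opposite piles.
\end{lemma}
\begin{proof}
Let $\xi$ and $\eta$ be the total numbers of tokens $\tx_1$ and $\ty_1$.
Then
\[
 c+c'-2IJ=J(\xi-I)+I(\eta-J).
\]
By \eqref{eq:good}, the numbers $\xi-I$ and $\eta-J$ are not both positive
and not both negative. Hence one of the two classes contains at least
$I$ tokens of type $\tx$ and at least $J$ of type $\ty$.

Suppose that no partners lie in opposite piles. Then this whole class
lies in one pile, and the other pile contains a token of the other class.
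Make the exchange in the first pile. That pile now contains both kinds
of the other class, and in particular a partner of this token.
\end{proof}

For each arrangement with two nonempty piles, fix one choice of the
exchange, if it is needed, and of the two partners.

\subsection{The reading procedure}
Let $\mu_1,\mu_2$ be partitions in boxes $(n_1,m_1)$, $(n_2,m_2)$, where
\begin{equation}\label{eq:position}
 n_1-n_2=I-f,\qquad m_2-m_1=J-g .
\end{equation}
Repeat the following steps.
\begin{enumerate}
\item If a pile is empty, reject the pair.
\item Select two partners by Lemma~\ref{lem:exchange}. Put $i=1$ if the
selected $\tx$ token is on the right, and $i=2$ otherwise.
If $(n_i,m_i)=(0,0)$, accept the pair.
\item Apply to $\mu_i$ the row or column rule, according to the class of
the partners. If $n_i$ is lowered, move the selected $\tx$ token to the
other pile. If $m_i$ is lowered, move the selected $\ty$ token instead.
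\end{enumerate}
The steps preserve \eqref{eq:good} and \eqref{eq:position}.
The procedure terminates because $n_1+m_1+n_2+m_2$ decreases.

\begin{proposition}\label{prop:boxes}
For an arrangement satisfying \eqref{eq:good}, and integers $n_i,m_i$
satisfying \eqref{eq:position}, the sum
\begin{equation}\label{eq:F}
 \FF=\sum_j(-1)^jq^{c\binom{j+1}2+c'\binom j2}\,
       \Gamma(n_1-Ij,m_1+Jj)\,\Gamma(n_2+Ij,m_2-Jj)
\end{equation}
is the generating function of the accepted pairs, with weight
$q^{|\mu_1|+|\mu_2|}$. It is zero if one of the $n_i,m_i$ is negative.
\end{proposition}
\begin{proof}
A nonzero term has $n_1\ge Ij$ and $n_2\ge-Ij$. Since $|n_1-n_2|\le I$,
this forces $n_1,n_2\ge0$. Similarly $m_1,m_2\ge0$.
This proves the last assertion. For nonnegative parameters we use
induction on $n_1+m_1+n_2+m_2$.

If the left pile is empty, then $f=g=c=0$. The substitution
$j\mapsto1-j$ interchanges the two factors $\Gamma$, fixes $\binom j2$,
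and reverses the sign. Hence $\FF=0$. If the right pile is empty, then
$f=2I$, $g=2J$ and $c'=0$, and $j\mapsto-1-j$ gives $\FF=0$ in the
same way. This agrees with the first step.

If the selected box is $(0,0)$, only the term $j=0$ survives.
It counts all pairs, in agreement with the second step.

Otherwise the arguments of the $i$th factor in \eqref{eq:F} differ
from $(0,0)$ for every $j$. We may apply \eqref{eq:row} or
\eqref{eq:column} to that factor in all terms. Multiplying the $j$th term
by $q^{lj}$ replaces $(c,c')$ by $(c+l,c'-l)$.
Write $\FF[n_1;l]$ for the sum in which $n_1$ is lowered by one and
this replacement is made, and likewise for the other parameters.
The four possibilities are
\begin{center}
\begin{tabular}{ccl}
\toprule
left partner&right partner&identity\\\midrule
$\ty_1$&$\tx_0$&$\FF=\FF[n_1;0]+q^{n_1}\FF[m_1;-I]$\\
$\ty_0$&$\tx_1$&$\FF=q^{m_1}\FF[n_1;J]+\FF[m_1;0]$\\
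$\tx_0$&$\ty_1$&$\FF=\FF[n_2;0]+q^{n_2}\FF[m_2;I]$\\
$\tx_1$&$\ty_0$&$\FF=q^{m_2}\FF[n_2;-J]+\FF[m_2;0]$\\\bottomrule
\end{tabular}
\end{center}
In each term on the right, the change in $(f,g,c,c')$ is the one caused
by moving the token prescribed in the third step. The power of $q$
records the number of deleted cells. The induction hypothesis
completes the proof.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
\subsection{The Durfee rectangle}
For $N,M\ge0$ and $-M\le l\le N$, a partition $\pi$ in the box $(N,M)$
contains a largest rectangle with $i\ge0$ rows and $i+l\ge0$ columns.
Let $\mu_1$ be the part of $\pi$ to the right of it, and let $\mu_2$ be the
conjugate of the part below it. This decomposition is a bijection, and gives
\begin{equation}\label{eq:durfee}
 \Gamma(N,M)=\sum_iq^{i(i+l)}\Gamma(N-i-l,i)\,\Gamma(M-i,i+l).
\end{equation}
If $N$ or $M$ is negative, both sides are zero for every $l$.

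\begin{proof}[Proof of Theorem~\ref{thm:partitions}]
Put the summands of $K\alpha$ given by (ii) in the left pile, and those
of $K\beta$ in the right pile. There are $2K$ in all.
If $Z$ of them are $0$ and $Y$ are $K$, then
\begin{equation}\label{eq:excess}
 K(\alpha+\beta-2J)=IY-JZ=I(Y-2J)+J(2I-Z).
\end{equation}
Since $Y+Z\le2K$, either of the inequalities $Y>2J$ and $Z>2I$ would
give the last two terms the same strict sign, contrary to (i).
We can therefore label each $0$ as $\tx_0$, each $K$ as $\ty_1$, and each
$J$ as $\tx_1$ or $\ty_0$, so that exactly $2J$ tokens have type $\ty$.
Fix such a labelling. The value of a token is its summand, less $J$ if it
has type $\ty$. Thus
\begin{equation}\label{eq:values}
 f+g=K-N+M,\qquad c=K\alpha-Jg,\qquad c'=K\beta-J(2J-g),
\end{equation}
and (i) is the condition \eqref{eq:good}.

Put $l=J-g$. If $l>N$, then $N<J$ and $M<f-I\le I$.
If $l<-M$, then $M<J$ and $N<I-f\le I$.
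In both cases only $j=0$ contributes to \eqref{eq:G}, and we let
$\mathcal P$ consist of all partitions in the box.

Assume now that $-M\le l\le N$. We apply \eqref{eq:durfee} to
$\Gamma(N-Kj,M+Kj)$, with $l-2Jj$ in place of $l$.
To justify this we need
\[
 -(M+Kj)\le l-2Jj\le N-Kj
\]
whenever $N-Kj$ and $M+Kj$ are nonnegative. For $j=0$ this is our assumption.
For $j\ge1$, the middle term is negative, and \eqref{eq:values} gives
\[
 M+Kj\ge(2j-1)K+f+g\ge(2j-1)J+g=2Jj-l .
\]
For $j\le-1$, the middle term is positive, and $f\le2I$ gives
\[
 N-Kj\ge(1-2j)K-f-g\ge(1-2j)J-g=l-2Jj .
\]

Replace the summation index $i$ by $i+Jj$, and put
\[
 (n_1,m_1)=(N-i-l,\,i),\qquad(n_2,m_2)=(M-i,\,i+l).
\]
These boxes satisfy \eqref{eq:position}, and we obtain
\[
 \Gamma(N-Kj,M+Kj)=\sum_iq^{i(i+l)+Jlj-J^2j^2}\,
 \Gamma(n_1-Ij,m_1+Jj)\,\Gamma(n_2+Ij,m_2-Jj).
\]
Now
\[
 Jlj-J^2j^2=-Jg\binom{j+1}2-J(2J-g)\binom j2 .
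\]
Substituting in \eqref{eq:G} and using \eqref{eq:values}, we conclude that
\[
 G(N,M;\alpha,\beta,K)=\sum_iq^{i(i+l)}\FF_i ,
\]
where $\FF_i$ is the sum \eqref{eq:F} for these boxes.
Let $\mathcal P$ be the set of partitions in the box $(N,M)$ whose pair
$(\mu_1,\mu_2)$ is accepted by the reading procedure.
Proposition~\ref{prop:boxes} shows that the right side is
$\sum_{\pi\in\mathcal P}q^{|\pi|}$.
\end{proof}

\subsection{The explicit ranges}
\begin{proof}[Proof of Corollary~\ref{cor:partitions}]
Put $I=K-J$. Under \eqref{eq:hexagon}, the number in (i) is negative,
so (i) holds. Let $a$ be $K\alpha$ or $K\beta$; then $|a-KJ|<K$.
Write $a=Jr+Ky$ with integers $r,y$ and $0\le r<K$. We have
\[
 Ky>KJ-K-(K-1)J>-K,\qquad K(r+y)=a+Ir<K^2+K .
\]
Thus $y\ge0$ and $r+y\le K$. This is (ii) for $N=M$.

For the last assertion, note that \eqref{eq:admissible} allows $O(K^5)$
triples. Let $K$ be large, and choose $J$ coprime to $K$ with
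$K/2-2\le J<K/2$. Let the left pile have $z,r,y$ summands equal to
$0,J,K$, and let the right pile have $z',r',y'$. Choose arbitrary integers
\[
 z,y,z',y'\in[K/8,K/5],\qquad r\in[0.55K,0.9K],
\]
and determine $r'$ by requiring $2K$ summands in all.
Then $0\le r,r'<K$. As $J$ is coprime to $K$, different choices give
different triples $(N-M,\alpha,\beta)$. Their number is at least a
positive constant times $K^5$, and they satisfy (ii) and
\eqref{eq:admissible}.

It remains to check (i). We have $Y=y+y'\le J$ and $Z=z+z'\le I$.
If $IY-JZ-K=I\rho+J\rho'$ with $\rho,\rho'\ge0$, then
\[
 I(Y-1-\rho)=J(Z+1+\rho')>0 .
\]
This makes $Y-1-\rho$ a positive multiple of $J$ smaller than $J$,
which is impossible. By symmetry, $JZ-IY-K\notin\SG$ as well.
In view of \eqref{eq:excess}, condition (i) holds.
\end{proof}

\end{document}
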